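\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\idx}{\operatorname{idx}}

\title{Geodesic Range Searching and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the classical bounds for disk range searching in the plane extend to
shortest path distances. Suppose that a simple polygon with $m$ vertices has been
preprocessed in $O(m)$ time. For any $n$ additively weighted sites and any
$\sigma\in[n,n^3]$, we build in $O^*(\sigma)$ time a data structure that counts the sites
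within a query distance of a query point in $O^*(n/\sigma^{1/3})$ time. Here $O^*$ hides a
factor $n^\eps\log^{O(1)}m$. For unweighted sites, $O^*(n)$ preprocessing gives
$O^*(\sqrt n)$ query time. The weighted bounds also hold in polygons with holes, after
polynomial preprocessing of the polygon. They extend to weighted planar digraphs, where the
vertices of a query ball can be counted in $O(n^{2/3+\eps})$ time with $O(n^{1+\eps})$ space.

The algebraic tools of range searching are not available for these distances. We replace them
with inner and outer approximations of ranges that are derived from planarity. The
applications include the following.
\begin{itemize}
\item The $k$-th smallest geodesic distance among $n$ points in a simple polygon can be found
in $O(m)+O^*(n^{4/3})$ expected time, and $k$-th nearest neighbor queries take sublinear time
for every $k$.
\item Geodesic disk graphs have biclique partitions of size $O(n^{3/2+\eps})$, regardless of
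the number of holes.
\item Additively weighted geodesic farthest neighbor queries take polylogarithmic time after
$O^*(n)$ preprocessing of the sites.
\end{itemize}
\end{abstract}

\section{Introduction}

Consider a polygon $P$ with $m$ vertices, and write $d(p,q)$ for the length of a shortest path
from $p$ to $q$ in $P$. We are given a set $S$ of $n$ sites in $P$. A site $s$ carries a real
weight $w(s)$ and defines the function $d_s(q)=d(s,q)+w(s)$. A \emph{geodesic range query}
consists of a point $q$ and a number $\rho$, and asks for the size of
\[
\{s\in S: d_s(q)\le\rho\}.
\]
With zero weights, this is the number of sites in a geodesic disk. If $-w(s)$ is the radius of
a geodesic disk around $s$, it is the number of input disks that meet a query disk. We also
study the same problem when $P$ is a planar digraph with arc lengths.

Without obstacles, this is a standard case of semialgebraic range searching. Near-linear space
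gives a query time of about $\sqrt n$ for unweighted sites and about $n^{2/3}$ for weighted
sites, and near-cubic space gives logarithmic query time~\cite{AM94,AMS13,AAEZ21}. These
results need the functions $d_s$ to have constant algebraic complexity. In a polygon a single
function can have $\Theta(m)$ pieces, and in a graph it has no algebraic structure at all.

For geodesic distances, previous work has concentrated on the extreme sites. Brewer and
Wang~\cite{BW26} preprocess a simple polygon in $O(m)$ time. They then build an implicit
weighted Voronoi diagram of any $n$ sites in $O(n\log n+n\log^2m)$ time, and likewise a
farthest diagram of unweighted sites. These diagrams decide whether a range is empty and
whether it is all of $S$. Structures for $k$ nearest neighbors~\cite{BS23} can list a range,
but pay for each site in it. We ask whether \emph{all} ranges can be searched as in the plane,
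with only a polylogarithmic dependence on $m$.

\subsection{Our results}

Throughout, $\eps>0$ is an arbitrarily small constant, and $O^*(\cdot)$ hides a factor
$n^\eps\log^{O(1)}m$. Our constructions are randomized. The answers are always correct, and
with high probability the bounds hold for all queries simultaneously.

\begin{theorem}\label{thm:simple}
A simple polygon with $m$ vertices can be preprocessed in $O(m)$ time so that the following
holds. Given $n$ sites in general position and a parameter $\sigma$, we can build in
$O^*(\sigma)$ time and space a data structure that answers geodesic range queries in time
\begin{enumerate}
\item $O^*(n/\sigma^{1/3})$, for weighted sites and $n\le\sigma\le n^3$;
\item $O^*(n^{3/4}/\sigma^{1/4})$, for unweighted sites and $n\le\sigma\le n^3$;
\item $O^*(n/\sigma^{1/2})$, for unweighted sites, a radius $\rho$ fixed in advance, and
$n\le\sigma\le n^2$.
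\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:holes}
Part~1 of Theorem~\ref{thm:simple} holds in a polygon with any number of holes and $m$
vertices in total, after $m^{O(1)}$-time preprocessing of the polygon.
\end{theorem}

\begin{theorem}\label{thm:graph}
Let $P$ be a strongly connected planar digraph with $m$ vertices and nonnegative arc lengths.
Given $n$ weighted sites at its vertices and $n\le\sigma\le n^3$, we can build in polynomial
time a data structure of size $m^{1+o(1)}+O^*(\sigma)$ that answers range queries in
$O^*(n/\sigma^{1/3})$ time.
\end{theorem}

In particular, when every vertex is a site, the size of any ball can be found in
$O(n^{2/3+\eps})$ time using $O(n^{1+\eps})$ space. In all three theorems a range is returned
as a disjoint union of stored \emph{canonical subsets} of total size $O^*(\sigma)$. Hence we
can also sum values from any commutative semigroup over a range.

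The exponents are those that general semialgebraic range searching gives in the plane without
obstacles. We know of no earlier bounds of this kind for shortest path distances, with one
qualification. In a simple polygon, the space and query bounds of Part~2 for $\sigma=n$ can
also be obtained by combining a spanning path of low crossing number~\cite{CW89} with the
diagrams of~\cite{BW26}. That route does not give near-linear construction time.

The polynomial preprocessing in Theorem~\ref{thm:holes} is to be expected, because a single
distance evaluation is already a two-point shortest path query. It is paid once for all sets
of sites.

\subsubsection{Our approach}

A range has three degrees of freedom, and we remove them one at a time. First, we enlarge the
range until it reaches a site $s$ of a random sample. What remains is the set of sites that
beat $s$ at $q$. Second, we let $q$ walk around the shortest path tree of $s$. By planarity,
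this set is always a prefix of a list in which any two sites change places only $O(1)$ times.
We enlarge the prefix until it reaches another sample site. Third, the only remaining
parameter is the position along the walk, which we cut into intervals.

This gives about $r^3$ sets such that every range is contained in one of them with an excess
of at most $n/r$ sites. Shrinking instead of enlarging gives about $r^3$ inner approximations.
We do not bound the number of pairs of an inner and an outer set that occur together, so we do
not obtain a cutting. We show that the two sides can be handled separately instead.

For near-linear space we apply the same construction with the roles of sites and queries
exchanged. This handles a small set of test queries. An arbitrary query differs from a test
query in few sites, and we deal with those through an analogue of shallow cuttings. Here we
need a second consequence of planarity: only $O(n)$ pairs of sites are ever the two nearest,
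or the two farthest, from a point.

\subsubsection{Applications}

\paragraph{Distance selection.}
The $k$-th smallest distance among $n$ points in the plane can be found in $O(n^{4/3})$ time;
see~\cite{Wang26}. We obtain $O(m)+O^*(n^{4/3})$ expected time in a simple polygon. As far as
we know, this is the first subquadratic bound. We also answer $k$-th nearest neighbor queries,
for any $k$ given with the query, as fast as counting queries.

\paragraph{Geodesic disk graphs.}
Shortest paths in these graphs were studied in~\cite{BW26,BW26a}. We compute all their degrees
and a biclique partition of their edges in $O^*(n^{3/2})$ time. For unit disks in a simple
polygon the time is $O^*(n^{4/3})$.

\paragraph{Weighted farthest neighbors.}
The weighted farthest problem was left open in~\cite{BW26}. We solve it with a loss of
$n^\eps$ and polylogarithmic factors compared with their unweighted bounds.

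\begin{theorem}\label{thm:far}
After a polygon has been preprocessed as in Theorem~\ref{thm:simple} or~\ref{thm:holes}, any
$n$ weighted sites can be processed in $O^*(n)$ time so that a site maximizing $d_s(q)$ is
found in $\log^{O(1)}(n+m)$ time for any query point $q$.
\end{theorem}

\subsection{Other related work}

\paragraph{Range searching.}
We use several classical ideas: random sampling~\cite{CS89}, test sets~\cite{CW89,Mat92a},
shallow cuttings~\cite{Mat92b}, and the use of logarithmically many partitions, each good for
a part of the queries~\cite{CSW92}. Inner and outer approximations of ranges are known as
brackets, containers and Macbeath regions; see Dutta, Ghosh and Moran~\cite{DGM22}, who give
bounds for semialgebraic ranges. For unweighted Euclidean sites, lens cutting improves the
middle of the trade-off in Part~2~\cite{CCZ24,AES24}. We do not reproduce that improvement.
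Chan~\cite{Chan21} used pseudo-lines for selection in totally monotone matrices. Agarwal,
Arge and Staals~\cite{AAS18} constructed implicit shallow cuttings for unweighted sites in a
simple polygon.

\paragraph{Planar graphs.}
Cabello~\cite{Cab19} used weighted Voronoi diagrams to count, for one given radius, the balls
around all vertices in $\tO(n^{15/8})$ expected time. See~\cite{ZP26} for recent use of such
diagrams and of shortest path tree orders, and~\cite{BC26} for the shallow cell complexity of
balls. In the terminology of Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP20}, our
Lemma~\ref{lem:abab} says that a certain hypergraph is $ABAB$-free. They showed that such
hypergraphs are realized by pseudo-parabolas. The order in Section~\ref{sec:order} is a
version of this realization that can be evaluated for one pair of sites at a time.

\paragraph{Outline.}
Section~\ref{sec:pre} sets up the notation and lists the primitives that we need.
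Section~\ref{sec:planar} proves the two consequences of planarity. Section~\ref{sec:tools}
develops the sampling constructions, and Section~\ref{sec:ds} assembles the data structure.
The primitives are implemented in Section~\ref{sec:prim}. Sections~\ref{sec:app}
and~\ref{sec:far} contain the applications.

\section{Preliminaries}\label{sec:pre}

A \emph{domain} $P$ is a simple polygon, a polygon with holes, or a planar digraph as in
Theorem~\ref{thm:graph}. The points of a digraph are its vertices. We work on a real RAM that
can extract roots of polynomials of constant degree. The notation $\tO(\cdot)$ hides a factor
$\log^{O(1)}n$. The letter $C$ denotes a sufficiently large constant. ``With high
probability'' means with failure probability below any desired inverse polynomial in $n$.

\paragraph{Ranges.}
Sites have distinct indices. We write $y<_qz$ if $(d_y(q),\idx y)$ is lexicographically smaller
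than $(d_z(q),\idx z)$. A \emph{range} of a set $Y$ of sites is a prefix of $Y$ in some order
$<_q$. It is specified by $q$ and a threshold $(\rho,i)$, and consists of the sites $y$ with
$(d_y(q),\idx y)<(\rho,i)$. Its intersection with a subset of $Y$ is a range of that subset.
We put
\[
H_s(q)=\{y: y<_qs\}.
\]

\begin{observation}\label{obs:path}
If $y<_qz$ and $p$ lies on a shortest path from $y$ to $q$, then $y<_pz$.
\end{observation}
\begin{proof}
We have $d_y(p)=d_y(q)-d(p,q)$ and $d_z(p)\ge d_z(q)-d(p,q)$.
\end{proof}

\paragraph{Sweeps.}
A \emph{sweep} on a finite set $Y$ consists of a linearly ordered parameter set $\Theta$ and a
linear order $<_\theta$ of $Y$ for each $\theta\in\Theta$, such that any two elements change
their relative order $O(1)$ times as $\theta$ increases. Such a change is a \emph{swap}, and
the cut of $\Theta$ at which it occurs is its \emph{position}. We regard swaps with the same
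position as a sequence of transpositions of adjacent elements. A sweep restricts to any
subset of $Y$.

The orders of a sweep on $N$ elements have $O(N^2)$ distinct prefixes. A sweep can be drawn as
$N$ curves, monotone in $\theta$, that cross pairwise $O(1)$ times. By the bound on the first
$k$ levels of such an arrangement~\cite{CS89,Sha91},
\begin{equation}\label{eq:level}
\text{the number of swaps among the first $k$ places is } O(kN\log N).
\end{equation}

The data structures access the domain only through the next two lemmas, which are proved in
Section~\ref{sec:prim}.

\begin{lemma}\label{lem:prim}
For every site $s$ there are a sweep on the sites, called the \emph{sweep of $s$}, and a map
$\theta_s$ from $P$ to its parameter set, such that $H_s(q)$ is a prefix of the order at
$\theta_s(q)$ for every $q\in P$. The following operations are available.
\begin{enumerate}
\item[(P1)] Evaluate $d(p,q)$.
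\item[(P2)] Given $s,y,z$, find the initial order and the swap positions of $y$ and $z$ in the
sweep of $s$. Compare two positions in that sweep.
\item[(P3)] Compare a position with $\theta_s(q)$.
\item[(P4)] Given a set $R$ of sites and $s\in R$, find one point $q$ for each possible value
of $H_s(q)\cap R$.
\end{enumerate}
In a polygon preprocessed as in Theorem~\ref{thm:simple} or~\ref{thm:holes}, (P1)--(P3) take
$\log^{O(1)}m$ time and (P4) takes $|R|^{O(1)}\log^{O(1)}m$ time. In a planar digraph all four
take polynomial time. Moreover, (P1) and (P3) take $\log^{O(1)}m$ time with a structure of
size $m^{1+o(1)}$ that is built in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:disksweep}
Consider geodesic disks in general position in a simple polygon, and give each disk $D$ two
symbols $D^{\rm in}$ and $D^{\rm out}$. There is a sweep on the symbols such that every point
$p$ has a parameter $\theta(p)$ and a prefix $E(p)$ of the order at $\theta(p)$ with
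\[
p\in D\iff D^{\rm in}\in E(p)\text{ and }D^{\rm out}\notin E(p).
\]
Testing membership in $E(p)$ and the analogues of (P2) and (P3) take $\log^{O(1)}m$ time.
\end{lemma}

We measure time in \emph{steps}. Each of these operations counts as one step, except that (P4)
counts as $|R|^{O(1)}$ steps. Queries never use (P2) or (P4).

\paragraph{General position.}
Theorems~\ref{thm:holes} and~\ref{thm:graph} need no such assumption. In a simple polygon we
adopt the assumptions of~\cite[Section~3.2]{BW26}, regarding a disk of radius $\rho$ as a site
of weight $-\rho$. In particular, no vertex is equidistant from two sites, and no point is
equidistant from four. We also exclude the coincidences pointed out in Section~\ref{sec:prim},
each of which disappears under a small perturbation. Query points are arbitrary.

\section{Two consequences of planarity}\label{sec:planar}

Both lemmas of this section concern finitely many sites and finitely many points $q$. In a
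polygon, draw a shortest path from each of these sites to each of these points. The union is
a connected plane graph, in which the paths are still shortest and the orders $<_q$ at these
points are unchanged. It therefore suffices to prove the lemmas for graphs.

\subsection{A sweep for each site}\label{sec:order}

Fix a site $s$ and a tree of shortest paths from $s$ to all points. Let $\prec$ be its
preorder, where the branches at a point are visited counterclockwise from the incoming edge
(at the root, from a fixed direction). For a site $y$ put $D_y=\{q:y<_qs\}$. By
Observation~\ref{obs:path}, applied to paths from $s$, every descendant of a point of $D_y$
belongs to $D_y$.

\begin{lemma}\label{lem:abab}
There are no points $q_1\prec q_2\prec q_3\prec q_4$ with $q_1,q_3\in D_y\setminus D_z$ and
$q_2,q_4\in D_z\setminus D_y$.
\end{lemma}
\begin{proof}
Suppose otherwise. Let $p_i$ be the first vertex of $D_y\cup D_z$ on the tree path to $q_i$.
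Both sets are closed under descendants, so $p_1,p_3\in D_y\setminus D_z$ and
$p_2,p_4\in D_z\setminus D_y$. If $p_1=p_3$, then $q_2$ is a descendant of $p_1$ and lies in
$D_y$, which is false. Likewise $p_2\ne p_4$. Hence the $p_i$ are distinct. By their choice
none is an ancestor of another, so $p_1\prec p_2\prec p_3\prec p_4$.

The proper ancestors of the $p_i$ form a tree $X$, on which $s$ is first among $s,y,z$. The
tree edges from $X$ to $p_1,\dots,p_4$ leave $X$ in this cyclic order. At $p_1$ and $p_3$ the
site $y$ is first. By Observation~\ref{obs:path}, it is also first on shortest paths from $y$
to these two vertices. Thus some cycle through $X$, $p_1$ and $p_3$ separates $p_2$ from $p_4$
and has no vertex at which $z$ is first. But shortest paths from $z$ join $p_2$ and $p_4$
through vertices at which $z$ is first. This contradicts planarity.
\end{proof}

We now define a sweep whose parameter set is $(P,\prec)$. Put $y<_\theta z$ if there is a point
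$q\preceq\theta$ in $D_y\setminus D_z$ such that $(q,\theta]$ contains no point of
$D_z\setminus D_y$. If $D_y$ and $D_z$ agree on all points up to $\theta$, order $y$ and $z$
by index.

By Lemma~\ref{lem:abab}, the symmetric difference of $D_y$ and $D_z$ consists of at most three
consecutive blocks, each inside one of the two sets. The last block that has started decides
the comparison. So every pair is ordered in exactly one way and swaps at most three times.
The relation is transitive: if $q$ witnesses $y<_\theta z$ and $q'$ witnesses $z<_\theta u$,
then the later of the two witnesses $y<_\theta u$. Finally, if $y\in H_s(q)$ and
$z\notin H_s(q)$, then $q$ itself witnesses that $y$ precedes $z$ at the parameter $q$. This
proves the first sentence of Lemma~\ref{lem:prim}, with $\theta_s(q)=q$.

\subsection{The number of extreme pairs}

An ordered pair $(y,s)$ of sites of $R$ is a \emph{near pair} of $R$ if, in some order $<_q$,
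$y$ is first and $s$ is second. It is a \emph{far pair} if $y$ is last and $s$ is second to
last.

\begin{lemma}\label{lem:pairs}
A set $R$ of $k$ sites has at most $10k$ near pairs and at most $10k$ far pairs.
\end{lemma}
\begin{proof}
We extend the orders from the graph to the whole sphere, so that all regions become connected.
We may assume that the graph has at least four vertices. Add edges to its underlying simple
graph to obtain a triangulation of the sphere; they play no role in distances. Let
$\lambda_v$ be the piecewise linear function that is $1$ at the vertex $v$ and $0$ at all
other vertices. Let $\rank_v(y)\in\{1,\dots,k\}$ be the rank of $y$ in $<_v$, and define
\[
F_y(x)=\min_v\bigl(\rank_v(y)-3k\lambda_v(x)\bigr).
\]
Some $\lambda_v(x)$ is at least $1/3$, so only vertices with $\lambda_v(x)>0$ can attain the
minimum. In particular, the values $F_y(v)$ at a vertex $v$ are ordered according to $<_v$.

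\emph{Near regions are connected.} Let $s\in T\subseteq R$. We claim that the set of points
$x$ with $F_s(x)\le F_y(x)$ for all $y\in T\setminus\{s\}$ is either empty, or path-connected
and contains the vertex of $s$. We make the same claim with strict inequalities.

Take $x$ in the set, and let $v$ attain $F_s(x)$. Then
\[
\rank_v(s)-3k\lambda_v(x)\le\rank_u(y)-3k\lambda_u(x)
\quad\text{for all vertices $u$ and all $y\in T\setminus\{s\}$}.
\]
Taking $u=v$ shows that $s$ is first in $T$ at $v$. Move $x$ straight to $v$. Then
$\lambda_v$ grows and no other $\lambda_u$ does, so the inequalities persist and strict ones
stay strict. Next follow a shortest path from $s$ to $v$ backwards. By
Observation~\ref{obs:path}, $s$ is first in $T$ at both ends of each of its edges. Hence
$F_s<F_y$ along these edges, which proves the claim.

\emph{Far regions are connected.} The open set where $F_s>F_y$ for all $y\in T\setminus\{s\}$
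is the complement of the union of the closed sets $V_y=\{x:F_s(x)\le F_y(x)\}$. By the claim,
the complement of each $V_y$ is connected. Also by the claim, the nonempty sets $V_y$ and
their pairwise intersections are connected and contain the vertex of $s$. So a nonempty $V_y$
meets any union of other such sets in a connected set.

Janiszewski's theorem~\cite{New51} states that if two closed subsets of the sphere have a
connected intersection, and neither separates two given points, then their union does not
separate them. Adding the sets $V_y$ one at a time, we see that the complement of their union
is connected. Being open, it is path-connected.

\emph{Counting.} Fix one of the two sides, near or far. Let $\Reg_T(s)$ be the open set where
$F_s$ is strictly extreme on that side among the sites of $T$. Each pair $(y,s)$ to be counted
has a witness in $\Reg_R(y)\cap\Reg_{R\setminus\{y\}}(s)$. We use the following case of the
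Hanani--Tutte theorem~\cite{Tut70}: a graph that can be drawn with independent edges disjoint
is planar.

First consider the pairs with $\Reg_R(s)\neq\emptyset$. Choose a point in every nonempty
region of $R$. Join the point of $y$ to the witness inside $\Reg_R(y)$, and continue to the
point of $s$ inside $\Reg_{R\setminus\{y\}}(s)$. On this curve only $y$ and $s$ can attain the
extreme value, so independent edges are disjoint. Hence there are at most $3k$ unordered
pairs, and at most $6k$ ordered pairs, of this kind.

Now suppose that $\Reg_R(s)=\emptyset$ and that there are five pairs $(y_i,s)$, with witnesses
$x_i$. Join $x_i$ and $x_j$ inside $\Reg_{R\setminus\{y_i,y_j\}}(s)$. For disjoint pairs of
indices these regions intersect in $\Reg_R(s)=\emptyset$. This would make $K_5$ planar. So
there are at most $4k$ pairs of the second kind.
\end{proof}

\section{Brackets, containers, and partitions}\label{sec:tools}

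In this section $Y$ is a set of $N\le n^{O(1)}$ sites and $r\ge\log n$ is a parameter. The
bounds hold with high probability. The exponents in $r^{O(1)}$ and in $\tO(\cdot)$ are
absolute constants.

Let $\mathcal F$ consist of all prefixes of all orders in the sweeps of the sites of $Y$,
restricted to $Y$. Then $|\mathcal F|=O(N^3)$. Every range belongs to $\mathcal F$, because a
range other than $Y$ equals $H_s(q)$ for the first site $s$ outside it.

\paragraph{Pieces.}
Given a sweep on $Y$ and $t\in Y$, let $\Pre_t(\theta)$ be the set of elements before $t$ at
$\theta$. Fix an integer $k\ge1$ and scan the swaps of $t$ by position. Cut $\Theta$ at a
position as soon as $k$ or more swaps have occurred since the previous cut, counting those at
the current position. We call the resulting $O(1+N/k)$ intervals the \emph{$k$-pieces} of $t$.
For an interval $I$ within a piece, put
\[
U(t,I)=\bigcup_{\theta\in I}\Pre_t(\theta),\qquad
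L(t,I)=\bigcap_{\theta\in I}\Pre_t(\theta).
\]
Fewer than $k$ swaps of $t$ occur inside $I$, so $|U(t,I)\setminus L(t,I)|<k$.

\subsection{Brackets}

An \emph{upper label} is a pair $(B,U)$ of subsets of $Y$ with $|U\setminus B|\le N/r$. A
\emph{lower label} is a pair $(B,L)$ with $|B\setminus L|\le N/r$. In both cases $B$ is the
\emph{base}. An upper and a lower label \emph{bracket} a set $A$ if they have the same base
and $L\subseteq A\subseteq U$.

\begin{lemma}\label{lem:bracket}
In $Nr^{O(1)}$ steps we can compute $\tO(r^3)$ labels so that, for any range $A$, two of them
that bracket $A$ can be found in $r^{O(1)}$ steps.
\end{lemma}
\begin{proof}
Let $k=\max\{1,\lfloor N/(4r)\rfloor\}$. Put each site into a sample $R$ independently with
probability $\min\{1,(C\log n)/k\}$, so that $|R|=\tO(r)$. The \emph{trace} of a set is its
intersection with $R$. By a union bound,
\begin{equation}\label{eq:net}
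\text{two sets of $\mathcal F$ with the same trace differ in at most $k-1$ sites.}
\end{equation}

\emph{Construction.} For all $s,t\in R$, take the $k$-pieces of $t$ in the sweep of $s$, and
cut them further at the swaps of $t$ with sites of $R$. This gives $\tO(r)$ intervals $I$. On
each of them the trace of $\Pre_t(\theta)$ is constant. We make $U(t,I)$ an upper candidate
and $L(t,I)\cup\{s,t\}$ a lower candidate. We add $Y$ as an upper candidate, and $\emptyset$
and all $\{s\}$ with $s\in R$ as lower candidates.

For each trace $T$ of an upper candidate, fix a set $B_T\in\mathcal F$ with trace $T$, namely
one of the sets $\Pre_t(\theta)$ or $Y$. Pair each candidate with the set $B_T$ of its trace,
if there is one, and keep the pairs that are labels. There are $\tO(r^3)$ of them. We also
store the interval endpoints and all swaps between sites of $R$.

\emph{The upper label.} Let $A$ be a prefix of $<_q$ with trace $T$. If $T=R$, take $U=Y$.
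Otherwise let $s$ be the first site of $R\setminus T$ in $<_q$. Then $A\subseteq H_s(q)$, and
$H_s(q)$ has trace $T$. Let $t$ be the first site of $R\setminus T$ at $\theta=\theta_s(q)$ in
the sweep of $s$. As $H_s(q)$ is a prefix of that order, it is contained in $\Pre_t(\theta)$,
which also has trace $T$. Take $U=U(t,I)$, where $I$ is the interval containing $\theta$. In
both cases $A\subseteq U$, and $|U\setminus B_T|\le2(k-1)$ by~\eqref{eq:net}.

\emph{The lower label.} If $T=\emptyset$, take $L=\emptyset$. Otherwise let $s$ be the last
site of $T$ in $<_q$. If $T=\{s\}$, take $L=\{s\}$. Otherwise let $t$ be the last site of
$T\setminus\{s\}$ at $\theta=\theta_s(q)$, and take $L=L(t,I)\cup\{s,t\}$ with $\theta\in I$.
Then
\[
A\ \supseteq\ H_s(q)\cup\{s\}\ \supseteq\ \Pre_t(\theta)\cup\{t,s\}\ \supseteq\ L,
\]
and all four sets have trace $T$. Each inclusion loses at most $k-1$ sites. For the first,
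apply~\eqref{eq:net} to the two ranges. For the second, apply it to the prefixes $H_s(q)$ and
$\Pre_t(\theta)\cup\{t\}$. For the third, use the definition of pieces. Since also
$|B_T\setminus A|\le k-1$, we get $|B_T\setminus L|\le4(k-1)\le N/r$. The two special cases
follow in the same way, as $\emptyset\in\mathcal F$.
\end{proof}

\begin{lemma}\label{lem:bracket2}
Let $Y$ be a set of $N$ geodesic disks in general position in a simple polygon. For the sets
$A=\{D\in Y:p\in D\}$ with $p\in P$, Lemma~\ref{lem:bracket} holds with $\tO(r^2)$ labels.
\end{lemma}
\begin{proof}
With $k$ as before, sample the symbols of Lemma~\ref{lem:disksweep} at the same rate. Add to
the sample two sentinels that are always first and last. In every order, fewer than $k$
symbols lie between consecutive sample symbols.

A \emph{cell} consists of two sample symbols $t,t'$ and a maximal interval $I$ on which $t'$
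is the next sample symbol after $t$ and which lies within one $k$-piece of each. There are
$\tO(r^2)$ swaps within the sample and $\tO(r^2)$ endpoints of pieces. Each of these starts
$O(1)$ cells, so there are $\tO(r^2)$ cells.

For a point $p$, take the cell with $\theta(p)\in I$, $t\in E(p)$ and $t'\notin E(p)$. Then
$L(t,I)\cup\{t\}\subseteq E(p)\subseteq U(t',I)$, and the two outer sets differ in at most
$3(k-1)$ symbols. Call a disk undecided if one of its symbols is among these. For every other
disk, the cell determines whether it contains $p$. Let $B=L$ be the set of decided disks that
do, and let $U$ consist of $B$ and the undecided disks.
\end{proof}

\subsection{Containers for nearly empty and nearly full ranges}

\begin{lemma}\label{lem:shallow}
Let $k\ge N/r$ be a positive integer. In $Nr^{O(1)}$ steps we can compute $r^{O(1)}$ subsets
of $Y$, called \emph{containers}, each of size $O(k\log n)$ and of total size $\tO(N)$, with
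the following property. Given a range $A$ with $|A|\le k$, we can find a container including
$A$ in $r^{O(1)}$ steps. The same holds for $Y\setminus A$ if $|Y\setminus A|\le k$.
\end{lemma}
\begin{proof}
Let $K=\lceil Ck\log n\rceil$. If $N\le2K$, use $Y$ as the only container. Otherwise we first
treat the case $|A|\le k$.

Draw $C\log n$ independent samples, each with rate $p=1/(2k)$. A sample misses a given set of
at most $k$ sites with probability at least $1/2$. So every range of size at most $k$ is
missed by some sample. Also, every range of size at least $K$ meets every sample.

For each sample $R$ and each $s\in R$, compute with (P4) the set
\[
Y_s=\{y\in Y\setminus R:(y,s)\text{ is a near pair of }R\cup\{y\}\}.
\]
For $y\notin R$, the probability of drawing $R$ is $(1-p)/p$ times that of drawing
$R\cup\{y\}$. Hence, by Lemma~\ref{lem:pairs},
\begin{equation}\label{eq:lists}
\mathbb E\sum_{s\in R}|Y_s|
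=\frac{1-p}{p}\,\mathbb E[\text{number of near pairs of }R]\le10N.
\end{equation}
Given $A$, a prefix of $<_q$, choose a sample $R$ that misses $A$, and let $s$ be its first
site in $<_q$. Then $A\subseteq H_s(q)\subseteq Y_s$ and $|H_s(q)|<K$.

If $|Y_s|\le2K$, we make $Y_s$ a container. Otherwise we restrict the sweep of $s$ to $Y_s$
and draw a sample $R_s\subseteq Y_s$ with rate $1/k$. It meets every run of $K$ consecutive
sites in every order of this sweep. For each $t\in R_s$ and each $K$-piece $I$ of $t$, we keep
$U(t,I)$ as a container if it has at most $3K$ sites.

To continue the search, let $t$ be the first site of $R_s\setminus H_s(q)$ at
$\theta=\theta_s(q)$. Then $H_s(q)\subseteq\Pre_t(\theta)$ and $|\Pre_t(\theta)|<2K$. So for
the piece $I$ containing $\theta$, the set $U(t,I)$ was kept, and it includes $A$.

It remains to bound the total size. Let $M=|Y_s|$. Consider any $t\in Y_s$ and any piece $I$
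of $t$, other than its last, with $|U(t,I)|\le3K$. Charge the piece to the first $K$ swaps of
$t$ that were counted for it. During these swaps $t$ has at most $4K$ predecessors. Each swap
is charged at most twice. By~\eqref{eq:level}, the number of such pieces over all $t\in Y_s$
is $O(M\log M)$, and there are $M$ last pieces. Each $t$ is sampled with probability $1/k$, so
the containers within $Y_s$ have expected total size $O((K/k)M\log M)=\tO(M)$.

By~\eqref{eq:lists}, the expected total size is $\tO(N)$. We repeat the construction
$O(\log n)$ times and keep the smallest outcome. All samples have size $O(r)$, which gives the
time bounds.

For the case $|Y\setminus A|\le k$, reverse all orders and use far pairs. Since $s\notin Y_s$,
the sites of $Y_s$ after $s$ in $<_q$ are exactly those outside $H_s(q)$. They form a suffix
of the order at $\theta_s(q)$, so the same proof applies.
\end{proof}

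\subsection{Partitions}

Let $a=2$ for unweighted sites in a simple polygon, and let $a=3$ otherwise.

\begin{lemma}\label{lem:partition}
Suppose that $N\ge r^7$. In $Nr^{O(1)}$ steps we can compute subsets of $Y$, called
\emph{groups}, each of size at most $N/r^a$ and of total size $O(N\log n)$, with the following
property. For any range $A$ we can find in $r^{O(1)}$ steps a partition of $Y$ into
$\tO(r^a)$ groups, each marked \emph{inside}, \emph{outside} or \emph{crossed}, such that
\begin{enumerate}
\item only $\tO(r^{a-1})$ groups are crossed;
\item $|G\cap A|\le N/r^6$ for each outside group $G$, and $|G\setminus A|\le N/r^6$ for each
inside group $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Tests.} Draw a sample $R$ of $\tO(r^6)$ sites, so that two ranges with the same trace on
$R$ differ in at most $N/(2r^6)$ sites. The trace of a range is either $R$ or $H_s(q)\cap R$
for some $s\in R$. Using (P4), choose one range for each trace. These $r^{O(1)}$ ranges are
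the \emph{tests}.

In a simple polygon we slightly perturb the center and the radius of each test, to put the
tests in general position. This changes a test in at most three sites, namely those at its
threshold distance. In all cases the trace of a range $A$ identifies a test that differs from
$A$ in at most $N/r^6$ sites. So it suffices to store for each test a partition that satisfies
Property~1, and in which the test includes each inside group and avoids each outside group.

\emph{Duality.} Let the test $\zeta$ have center $q_\zeta$ and threshold
$(\rho_\zeta,i_\zeta)$. Then
\[
y\in\zeta\iff\bigl(d(y,q_\zeta)-\rho_\zeta,\,-i_\zeta\bigr)<\bigl(-w(y),\,-\idx y\bigr).
\]
Regard $\zeta$ as a site at $q_\zeta$ with weight $-\rho_\zeta$, and index the tests by
decreasing $i_\zeta$. If $P$ is a digraph, reverse its arcs. For any set $Z$ of tests, the set
$Z_y=\{\zeta\in Z:y\in\zeta\}$ is then a range of $Z$. If $a=2$, it is the set of test disks
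that contain the point $y$.

\emph{Groups.} Apply Lemma~\ref{lem:bracket} to $Z$, or Lemma~\ref{lem:bracket2} if $a=2$, and
find labels bracketing $Z_y$ for each $y\in Y$. Partition $Y$ once by upper label and once by
lower label. Split the parts further into groups of size at most $N/r^a$. This gives
$\tO(r^a)$ upper groups and $\tO(r^a)$ lower groups.

For a test $\zeta$, take the upper groups whose base does not contain $\zeta$ and the lower
groups whose base does. The two labels of a site have the same base, so these groups
partition $Y$. We mark them as follows.
\begin{itemize}
\item An upper group with label $(B,U)$ is crossed if $\zeta\in U\setminus B$. Otherwise
$\zeta\notin U$, so $\zeta$ avoids the group, and we mark it outside.
\item A lower group with label $(B,L)$ is crossed if $\zeta\in B\setminus L$. Otherwise
$\zeta\in L$, so $\zeta$ includes the group, and we mark it inside.
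\end{itemize}
Each group is crossed for at most $|Z|/r$ tests. Hence at least half of the tests in $Z$ have
only $\tO(r^{a-1})$ crossed groups. We store their partitions and repeat with the remaining
tests. Starting from the set of all tests, this ends after $O(\log n)$ rounds. Each round
creates groups of total size $2N$.
\end{proof}

\section{The data structure}\label{sec:ds}

We now prove Theorems~\ref{thm:simple}--\ref{thm:graph}, assuming the primitives. Let $b=2$ in
Part~3 of Theorem~\ref{thm:simple}, and let $b=3$ otherwise. For a small constant $\delta>0$,
put
\[
r=\lceil n^\delta\rceil,\qquad N_0=\max\{r^7,(\sigma/n)^{1/(b-1)}\}.
\]
We may assume that $n$ is large in terms of $\delta$.

\subsection{Description and correctness}

The structure is a tree. Each node has a nonempty set $Y$ of $N$ sites, and the root has $S$.
A query that reaches a node must output its range $A$ in $Y$ as a disjoint union of canonical
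subsets. There are three kinds of nodes.

\paragraph{Large nodes: $N>N_0$.}
Apply Lemma~\ref{lem:partition} to $Y$. Apply Lemma~\ref{lem:shallow} to each group, with
$k=\lceil N/r^6\rceil$ and with $r^6$ in place of $r$. Every group and every container becomes
a child. For each container $X$ of a group $G$, the set $G\setminus X$ is canonical.

A query finds its partition and recurses into the crossed groups. For an outside group $G$,
it finds a container $X\supseteq G\cap A$ and recurses into $X$. For an inside group $G$, it
finds a container $X\supseteq G\setminus A$, outputs $G\setminus X$, and recurses into $X$.

\paragraph{Small nodes: $r<N\le N_0$.}
If $b=3$, apply Lemma~\ref{lem:bracket} to $Y$. If $b=2$, apply Lemma~\ref{lem:bracket2} to
the disks of radius $\rho$ around the sites of $Y$. An upper label gives the child
$U\setminus B$. A lower label gives the child $B\setminus L$ and the canonical subset
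$B\cap L$. If two labels bracket $A$, then
\[
A=(B\cap L)\ \sqcup\ \bigl(A\cap(B\setminus L)\bigr)\ \sqcup\ \bigl(A\cap(U\setminus B)\bigr).
\]
So the query outputs one canonical subset and recurses into two children.

\paragraph{Leaves: $N\le r$.}
Singletons are canonical, and the query tests each site.

\medskip
Each site of the range is output exactly once. If a sampling guarantee fails and a search
does not find a label or a container, the query tests all sites of the node. Thus the answer
is always correct.

\subsection{Time analysis}

A child has at most $N/r$ sites, so the depth is $O(1/\delta)$. In this subsection the
exponent hidden in $\tO(\cdot)$ may depend on $\delta$.

\paragraph{Construction.}
A node with $N$ sites takes $Nr^{O(1)}$ steps and space, including its canonical subsets. The
children of a large node have total size $\tO(N)$. Hence the large nodes and their children
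have total size $\tO(n)$. For a small node, the $b$-th powers of the sizes of its children
add up to $\tO(r^b)(N/r)^b=\tO(N^b)$. So the sets in its subtree have total size
$\tO(N^b)=\tO(NN_0^{b-1})$. The whole construction takes $nN_0^{b-1}r^{O(1)}=\sigma r^{O(1)}$
steps and space.

\paragraph{Queries.}
Let $\gamma=1-1/a$. At a large node, the $\gamma$-th powers of the sizes of the visited
children add up to
\[
\tO(r^{a-1})\Bigl(\frac N{r^a}\Bigr)^{\gamma}+\tO(r^a)\Bigl(\frac N{r^6}\Bigr)^{\gamma}
=\tO(N^\gamma),
\]
because $a\gamma=a-1$ and $6\gamma\ge a$. Therefore a query visits $\tO((n/N_0)^\gamma)$ large
nodes. Each of them costs $r^{O(1)}$ steps and has $r^{O(1)}$ visited children. Below a small
node only $2^{O(1/\delta)}$ nodes are visited. The query takes $r^{O(1)}(1+(n/N_0)^\gamma)$
steps.

For $(a,b)=(3,3)$, $(2,3)$ and $(2,2)$, the quantity $(n/N_0)^\gamma$ is at most
$n/\sigma^{1/3}$, $n^{3/4}/\sigma^{1/4}$ and $n/\sigma^{1/2}$, respectively. There are
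polynomially many nodes, so all sampling guarantees hold together with high probability.
Choosing $\delta$ small enough in terms of $\eps$ gives the bounds of the three theorems.

\section{Geometric primitives}\label{sec:prim}

It remains to prove Lemmas~\ref{lem:prim} and~\ref{lem:disksweep}.

\subsection{Simple polygons}

In $O(m)$ time we build the structures for two-point shortest paths~\cite{GH89} and for ray
shooting~\cite{HS95}. They give (P1), binary search on the shortest path $\pi(p,q)$, and the
extension of its last edge to $\partial P$. The path $\pi(p,q)$ is unique and depends
continuously on its endpoints.

We use the following facts from~\cite[Sections~2 and~4.1]{BW26} about the bisectors
$\beta(s,y)=\{q:d_s(q)=d_y(q)\}$ of weighted sites in general position.
\begin{itemize}
\item A nonempty bisector is a curve that meets $\partial P$ in exactly its two endpoints.
These can be found in $O(\log^2m)$ time.
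\item A shortest path from $s$ meets $\beta(s,y)$ at most once.
\item The bisectors $\beta(s,y)$ and $\beta(s,z)$ have at most two common points. These can be
found in $O(\log^2m)$ time.
\end{itemize}
The function $d_y-d_s$ does not increase along a shortest path from $s$. So the point where
such a path meets $\beta(s,y)$ can be found in $O(\log^2m)$ time. One binary search finds the
edge of the path that contains it, and a second one, in the funnel from $y$ to that edge,
finds the point.

\paragraph{The sweep of a site.}
We use a sweep that is easier to compute than that of Section~\ref{sec:order}. Its parameter
set is $\partial P$, cut at a vertex. Let $\theta_s(q)$ be a boundary point with
$q\in\pi(s,\theta_s(q))$, found by ray shooting.

If $d_y<d_s$ everywhere, put $\tau_y(\theta)=-\infty$. Otherwise let $\tau_y(\theta)$ be the
distance from $s$ to the point $\pi(s,\theta)\cap\beta(s,y)$, or $+\infty$ if there is no such
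point. Put $\tau_s=+\infty$. We order the sites by $(\tau_y(\theta),\idx y)$. For
$q\in\pi(s,\theta)$, we have $y\in H_s(q)$ exactly when
$(\tau_y(\theta),\idx y)<(d(s,q),\idx s)$. So $H_s(q)$ is a prefix.

Call $\theta$ \emph{critical} for $y,z$ if it is an endpoint of $\beta(s,y)$ or $\beta(s,z)$,
or if $\pi(s,\theta)$ passes through a common point of the two. In general position, the
extension through a common point does not hit a vertex. Thus there are at most six critical
values, and we can compute them.

Between consecutive critical values, each of $\tau_y$ and $\tau_z$ is either a constant
$\pm\infty$ or finite and continuous, and finite values never coincide. So $y$ and $z$ swap
only immediately before or after a critical value. Evaluating their order at and between the
critical values gives (P2). Operation (P3) is a comparison along $\partial P$.

For (P4), take the critical values of all pairs in $R$ and one value in each gap between them.
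On each corresponding path, output the endpoints, the crossings with the bisectors
$\beta(s,y)$ for $y\in R$, and one point between any two consecutive such points. The sequence
of crossings is constant within a gap, so every value of $H_s(q)\cap R$ is found.

\begin{proof}[Proof of Lemma~\ref{lem:disksweep}]
Fix a convex vertex $v^*$. The parameter set is $\partial P$, cut at $v^*$, and $\theta(p)$ is
a boundary point with $p\in\pi(v^*,\theta(p))$. Let $D$ have center $c$ and radius $\rho$.

Consider $d(c,\cdot)-\rho$ along $\pi(v^*,\theta)$ as a function of arc length. It is convex
and has a unique minimum~\cite{PSR89}. Extend it to all real arguments, with slope $-1$ before
the start of the path and slope $+1$ after its end. If the path meets $D$, let the values of
$D^{\rm in}$ and $D^{\rm out}$ be the first and the last zero of this function. Otherwise let
both be $+\infty$. The values are continuous in $\theta$ where they are finite.

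Order the symbols by value, breaking ties first in favor of in-symbols and then by index. Let
$E(p)$ consist of the in-symbols of value at most $d(v^*,p)$ and the out-symbols of value less
than $d(v^*,p)$, at $\theta(p)$. This is a prefix with the required property.

The parameters at which the path meets $D$ form an interval containing $\theta(c)$. Indeed,
suppose that the paths to $\theta_1$ and $\theta_3$ meet $D$ at $p_1$ and $p_3$. Then
$\pi(p_1,p_3)\subseteq D$ by convexity, and the path to any $\theta_2$ between $\theta_1$ and
$\theta_3$ must meet $\pi(p_1,p_3)$.

The two symbols of one disk never swap. Let $D'$ be a second disk, with center $c'$ and radius
$\rho'$, and let $\beta$ be the bisector of $c$ and $c'$ with weights $-\rho$ and $-\rho'$.
Suppose that a symbol of $D$ and a symbol of $D'$ have the same finite value at $\theta$. This
value is not negative, since $v^*\notin\beta$. If it exceeds the length of the path, then
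$\theta$ is an endpoint of $\beta$. Otherwise the path passes through a common point of the
two circles. Such a point lies on $\beta$ and satisfies $F=\rho+\rho'$, where
$F=d(c,\cdot)+d(c',\cdot)$.

The point $o=\pi(c,c')\cap\beta$ splits $\beta$ into two halves. We claim that $F$ does not
decrease along either half. Let $p$ lie strictly between $o$ and $p'$ on $\beta$. The extension
of $\pi(c,p)$ to $\partial P$ enters the region bounded by $\pi(c',o)$, $\pi(c',p')$ and
$\beta$. It cannot meet $\beta$ again. It cannot meet $\pi(c',o)\subseteq\pi(c,c')$ either, by
uniqueness of shortest paths from $c$. So it meets $\pi(c',p')$ at a point $x$, and
\[
F(p)\le d(c,p)+d(p,x)+d(x,c')=F(x)\le d(c,p')+d(p',x)+d(x,c')=F(p').
\]
Hence, in general position, each half of $\beta$ contains at most one common point of the
circles, and that point lies on $\pi(v^*,\theta)$ for only one $\theta$. Together with the
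endpoints of $\beta$ and of the two intervals, this gives at most eight critical values. By
continuity, no swaps occur between them.

Each endpoint of an interval is the threshold of a monotone test on an arc of $\partial P$,
namely whether $\pi(v^*,\theta)$ meets $D$. The same holds for each common point of the
circles: we parametrize a half of $\beta$ by $\theta\mapsto\pi(c,\theta)\cap\beta$ and test
whether $F\le\rho+\rho'$. Both tests take $O(\log^2m)$ time by binary search. We first find
the edge of $P$ that contains the threshold, again by binary search. On that edge, each
comparison made by the test is the sign of an algebraic function of $\theta$ of constant
degree. So parametric search~\cite{Meg83} finds the threshold in $O(\log^4m)$ time. The swaps
are then determined as in the sweep of a site.
\end{proof}

\subsection{Polygons with holes}

Here we use the sweep of Section~\ref{sec:order}. The \emph{anchor} of $q$ is the last vertex
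of $P$ before $q$ on a shortest path from $s$, or $s$ itself if there is none. If several
anchors are possible, we choose one by a fixed priority. The chosen paths form a tree, since a
shortest path to an interior point of a last segment must arrive along that segment.

Compute all distances between vertices. If $p$ sees $q$, then $d(p,q)=|pq|$. Otherwise it is
the minimum of $|pu|+d(u,v)+|vq|$ over the vertices $u$ visible from $p$ and $v$ visible from
$q$. Hence the relation $y<_qz$, as a condition on the positions, the weights and $q$, is
determined by the signs of $m^{O(1)}$ polynomials of constant degree. So is the relation
$q\prec q'$ for the root $s$. It depends only on the anchors of $q$, $q'$ and the vertices,
and on orientation and betweenness tests among these points and $s$.

We represent a swap position by the sites $s,y,z$ and its ordinal number. By the definition of
the sweep, each question in (P2) and (P3) is a fixed first-order formula in the two relations
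above and the relation $q\in P$. It has a constant number of real variables. The relative
order of the indices involved only gives constantly many cases.

In fixed dimension, a cylindrical algebraic decomposition for $m^{O(1)}$ polynomials of
constant degree can be computed in $m^{O(1)}$ time, and it supports point location in
$O(\log m)$ time~\cite{CS90}. The truth value of the formula is constant on each cell in the
space of free variables, and we store it there. This gives (P2) and (P3). Storing the optimal
pair $(u,v)$ in the same way gives (P1).

For (P4), sort the $O(|R|^2)$ swap positions of $R$. For each resulting interval, and each
prefix of the order on it, we ask for a point $q$ in the interval such that the last site of
the prefix is in $H_s(q)$ and the next site is not. This is again a fixed formula. For each
cell of parameters we store a satisfying cell above it, if there is one. A point $q$ in that
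cell is obtained by $O(1)$ root extractions.

\subsection{Planar digraphs}

Perturb the lengths so that they are positive and shortest paths are unique, while these paths
remain shortest for the original lengths. We use them in the sweep of Section~\ref{sec:order}.
Operations (P2) and (P4) are done by inspecting all vertices, and a position is stored as the
vertex that follows it.

An exact distance oracle for a planar digraph, with $m^{1+o(1)}$ space and $\log^{2+o(1)}m$
query time, can be built in polynomial time~\cite{CGL23}. This gives (P1). For (P3) we must
compare two vertices in the preorder of the tree of $s$, without storing that tree.

Let $g$ be a nonnegative function on the vertices. Add $\eta g(v)$ to the perturbed length of
each arc entering $v$, with $\eta>0$ so small that no shortest path changes. Subtracting the
answers of two oracles gives the sum of $g$ over any shortest path, excluding its first
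vertex. In particular, we can find the number of arcs on the path. For a fixed vertex set $W$,
we can also count the vertices of $W$ on it. If there is exactly one, we can identify it by
summing vertex numbers, as in the witness technique of~\cite{Sei95}.

For each $j\le\lceil\log m\rceil$, choose $C\log m$ random sets $W$ with rate $2^{-j}$.
Consider a shortest path with $\ell\ge2$ arcs. A set with rate about $1/\ell$ has constant
probability of containing exactly one of its vertices, located between $\ell/3$ and $2\ell/3$
arcs from the start. So with high probability every shortest path has such a set. We check
this during preprocessing and repeat if necessary.

With $O(\log^2m)$ oracles we can therefore split any shortest path into two balanced parts in
polylogarithmic time. After $O(\log m)$ splits we reach its $i$-th vertex, for any $i$. A
binary search over $i$ finds the last common vertex of two paths from $s$, and the arcs of the
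paths at that vertex. The embedding then decides the preorder. This completes the proof of
Lemma~\ref{lem:prim}, and with it the proofs of Theorems~\ref{thm:simple}--\ref{thm:graph}.

\section{Applications}\label{sec:app}

In this section the domain has been preprocessed as in the corresponding theorem.

\subsection{Distance selection}

\begin{corollary}
For $n$ weighted sites in a polygon, the $k$-th smallest value of $d(s,t)+w(s)+w(t)$ over all
pairs of sites can be found in $O^*(n^{3/2})$ expected time. For unweighted sites in a simple
polygon, the expected time is $O^*(n^{4/3})$.
\end{corollary}
\begin{proof}
Given a value $\rho$, query each site $t$ with the radius $\rho-w(t)$. After discounting $t$
itself, this counts the pairs at $t$ of value at most $\rho$. An infinitesimally smaller
radius counts those of value less than $\rho$. With $\sigma=n^{3/2}$, the construction and all
queries take $O^*(n^{3/2})$ time. In the unweighted case, Part~3 of Theorem~\ref{thm:simple}
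with $\sigma=n^{4/3}$ takes $O^*(n^{4/3})$ time.

We maintain an open interval that contains the answer, together with the counts at its ends.
Choose a site $t$ with probability proportional to its number of pairs in the interval. Then
compute its $n-1$ values, and choose one in the interval uniformly at random. This yields a
uniformly random remaining pair. Counting at its value either identifies the answer or shrinks
the interval. As in quickselect, the expected number of rounds is $O(\log n)$.
\end{proof}

\begin{corollary}
In each of the three domains, $O^*(n)$ additional space suffices to find the $k$-th site in
the order $<_q$ in $O^*(n^{2/3})$ expected time, for any query $(q,k)$. For unweighted sites
in a simple polygon, the expected time is $O^*(\sqrt n)$.
\end{corollary}
\begin{proof}
Build a balanced binary tree on $S$, with a counting structure of near-linear size at each
node. Given ranges $A\subset A'$, we can sample a site of $A'\setminus A$ uniformly by
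descending the tree, using $O(\log n)$ counting queries. One more query gives its rank. Now
apply quickselect.
\end{proof}

\subsection{Geodesic disk graphs}

Give each site $s$ a radius $\rho_s$. In the \emph{geodesic disk graph}, $s$ and $t$ are
adjacent if $d(s,t)\le\rho_s+\rho_t$. A \emph{biclique partition} is a partition of the set of
ordered pairs satisfying this inequality, loops included, into products $X_i\times X_i'$. Its
size is $\sum_i(|X_i|+|X_i'|)$.

\begin{corollary}
A geodesic disk graph on $n$ sites in a polygon has a biclique partition of size
$O(n^{3/2+\eps})$. The partition and all degrees can be computed in $O^*(n^{3/2})$ time. For
equal radii in a simple polygon, the exponent $3/2$ improves to $4/3$.
\end{corollary}
\begin{proof}
Put $w(s)=-\rho_s$, take $\sigma=n^{3/2}$, and make the query $(t,\rho_t)$ for every site $t$.
Pair each canonical subset with the set of queries that output it. The size is at most the
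total size of the canonical subsets plus the number of query steps, and neither of these
depends on $m$. For equal radii, use Part~3 of Theorem~\ref{thm:simple} with
$\sigma=n^{4/3}$.
\end{proof}

\section{Weighted farthest neighbor queries}\label{sec:far}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Let $r=\log^cn$ for a large constant $c$. At a node with $N>r$ sites, apply the second part of
Lemma~\ref{lem:shallow} with $k=\lceil N/r\rceil$, and recurse on the containers. Nodes with
at most $r$ sites are scanned.

For a query $q$, let $A$ be the range of all sites but the last in $<_q$. The search in
Lemma~\ref{lem:shallow} uses $A$ only to choose a sample that misses $Y\setminus A$. We can
choose one without knowing $A$: take the sample whose last site is earliest in $<_q$. So we
find a child containing the farthest site in $r^{O(1)}$ steps.

A child has $O((N/r)\log n)\le N/\sqrt r$ sites, so the depth is $O(\log n/(c\log\log n))$.
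The total size grows by a factor $\log^{O(1)}n$ per level, with an exponent independent of
$c$. Hence the construction takes $n^{1+O(1/c)}r^{O(1)}$ steps, and a query takes
$\log^{O(c)}n$ steps.
\end{proof}

\section{Conclusion}

The classical exponents of disk range searching survive when straight-line distances are
replaced by shortest path distances in a planar domain. For weighted sites, the two facts
behind this, Lemmas~\ref{lem:abab} and~\ref{lem:pairs}, use only planarity and the triangle
inequality.

Several questions remain. We prove no lower bounds, and the middle of the trade-off may be
improvable, as it is for Euclidean disks. The construction time in Theorem~\ref{thm:graph} is
only polynomial; making it almost linear would require fast versions of (P2) and (P4).
Finally, it would be interesting to remove the factors $n^\eps$, especially from
Theorem~\ref{thm:far}.

\end{document}
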